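\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bG}{\mathbb G}

\begin{document}
\title[Dynamical Mordell-Lang for curves in tori]{An elementary proof of the
dynamical Mordell-Lang theorem for curves in tori in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a regular self-map of $\bG_m^N$ over an algebraically closed
field of characteristic $p$. Ghioca proved that the times at which an orbit of
$\Phi$ visits an irreducible curve form either a finite union of arithmetic
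progressions, or a finite union of sets $\{ap^{kn}+b\colon n\ge 0\}$. We give a
short self-contained proof. It does not use the Moosa-Scanlon theorem, Siegel's
theorem or the Subspace Theorem. Its deepest inputs are Strassmann's theorem on
zeros of power series and Dirichlet's unit theorem for a cubic field.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime, $\N$ is the set of positive integers and
$\N_0=\N\cup\{0\}$. Subvarieties are closed, self-maps of varieties are regular,
and $\Phi^n$ is the $n$-th iterate of $\Phi$. An \emph{arithmetic progression}
is a set $\{n_0+rj\colon j\in\N_0\}$ with $n_0,r\in\N_0$. A
\emph{$p$-arithmetic sequence} is a set
\[
\{ap^{kn}+b\colon n\in\N_0\}\qquad\text{with $a,b\in\Q$ and $k\in\N_0$.}
\]
Both notions include singletons. The finite unions of arithmetic progressions
are exactly the eventually periodic subsets of $\N_0$.

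In characteristic $0$, the dynamical Mordell-Lang conjecture asserts that the
set of times at which an orbit visits a subvariety is eventually periodic; see
\cite{BGT}. In characteristic $p$ the Frobenius produces other sets, as the
following standard construction shows.

\begin{example}\label{ex}
Over $\F_p(t)$, let $V\subset\bG_m^2$ be the line $x_1+x_2=1$ and let
$g=(t,1-t)$. For $e\in\Z$, we have $g^e\in V$ exactly when
$e\in\{1,p,p^2,\dots\}$: extract $p$-th roots to reduce to $p\nmid e$, and
differentiate. So under $x\mapsto gx$, the orbit of $(1,1)$ visits $V$ at the
times $p^m$. For integers $c,d,\lambda$, the orbit of $g^{c+d}$ under
$x\mapsto g^{(1-\lambda)c}x^\lambda$ visits $V$ at those times $n$ for which
$c+d\lambda^n$ is a power of $p$.
\end{example}

We give a new proof of the following result \cite[Theorem~1.3]{Ghioca}.

\begin{theorem}[Ghioca]\label{main}
Let $K$ be an algebraically closed field of characteristic $p$ and let
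$N\in\N$. Consider an irreducible curve $V\subseteq\bG_m^N$ and a self-map
$\Phi$ of $\bG_m^N$, both over $K$, and a point $\alpha\in\bG_m^N(K)$. Then
\[
S=\{n\in\N_0\colon \Phi^n(\alpha)\in V(K)\}
\]
is a finite union of arithmetic progressions or a finite union of
$p$-arithmetic sequences.
\end{theorem}

The proof in \cite{Ghioca} starts from the structure theorem of Moosa-Scanlon
\cite{MS} and Derksen-Masser \cite{DM}. This leads to equations
$u_n=ap^{km}+b$, where $(u_n)$ is a linear recurrence sequence of arbitrary
order. They are solved using the Skolem-Mahler-Lech theorem, Siegel's theorem on
integral points, and a theorem on common values of two recurrences which rests
on the Subspace Theorem. Later work treats subvarieties of tori of dimension at
most $2$ (Corvaja, Ghioca, Scanlon and Zannier \cite{CGSZ}), maps of bounded
degree (Xie and Yang \cite{XY}), and certain self-maps of semiabelian varieties
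(Gao and Yang \cite{GaoYang}). These papers also rely on \cite{MS} and on
Laurent's theorems, which again come from the Subspace Theorem.

Our proof is simpler in two respects. First, we replace the structure theorem by
a direct argument for curves, based on Cramer's rule. Second, we never compare a
general recurrence with the powers of $p$. A translated Frobenius orbit lies in
a coset of a \emph{cyclic} group. The orbit of $\alpha$ visits this coset along
arithmetic progressions, and on each of them it obeys a recurrence
$t_{j+1}=\lambda t_j+\mu$ of order \emph{one}. The only nontrivial equation left
is the one already present in Example~\ref{ex}, and Skolem's method settles it
in a paragraph. The auxiliary statements in Sections~\ref{sec:ML}
and~\ref{sec:seq} are known, and we indicate their sources, but we prove all of
them here.

Section~\ref{sec:ML} describes the points of a curve in a finitely generated
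group. Section~\ref{sec:seq} contains two classical lemmas on sequences. In
Section~\ref{sec:proof} we make the reduction to order one and deduce
Theorem~\ref{main}.

\section{The Mordell-Lang problem for curves in tori}\label{sec:ML}

The next proposition is a case of the results of \cite{MS,DM}; compare
\cite[Corollary~2.3]{Ghioca}. The idea of cutting a group into cosets modulo
$p^s$-th powers, in order to lower a field of definition, is taken from
Abramovich and Voloch \cite{AV}. Descents by Frobenius of the kind used below
appear for linear equations in \cite{Voloch} and \cite{DM}.

We identify varieties with their sets of $K$-points. If $A$ is a multiplicative
group or a field, then $A^{[Q]}$ denotes the set of $Q$-th powers in $A$, while
$A^N$ is a cartesian power.

\begin{proposition}\label{curve}
Let $K$ and $V$ be as in Theorem~\ref{main}. Any finite subset of $\bG_m^N(K)$
lies in a group $\Gamma=\Delta^N$, with $\Delta\subset K^*$ a finitely generated
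subgroup, such that $V\cap\Gamma$ is either a coset of a subgroup of $\Gamma$ or
a finite union of sets
\begin{equation}\label{orbit}
\left\{z\,g^{(q^m-1)/(q-1)}\colon m\in\N_0\right\},
\end{equation}
where $z,g\in\Gamma$ and $q>1$ is a power of $p$.
\end{proposition}

\begin{proof}
\emph{Equations for $V$.} Choose Laurent monomials which form a basis of the
$K$-vector space $K[V]$. The relations expressing each of the other monomials in
this basis span the ideal of $V$, so finitely many of them define $V$. Dividing
each of these by the monomial it expresses, we obtain defining equations
\begin{equation}\label{eqV}
\sum_{i\in I}c_ix^{e_i}=1\qquad(c_i\in K^*,\ e_i\in\Z^N).
\end{equation}
Here $I$ runs over the blocks of a partition of some set $\{1,\dots,M\}$, and
the monomials $x^{e_i}$ in each block are linearly independent on $V$. Put
\[
c=(c_1,\dots,c_M),\qquad L(x)=(x^{e_1},\dots,x^{e_M}),\qquad \tau(x)=c\,L(x).
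\]

\emph{The group.} Let $K_0$ be the field generated by the $c_i$ and the
coordinates of the given points. It is the function field of a normal projective
variety over a finite field. Let $\Sigma$ be the finite set of prime divisors at
which one of these generators has a zero or a pole. Let $\Delta\subseteq K_0^*$
be the group of functions with divisor supported on $\Sigma$, and put
$\Gamma=\Delta^N$. The kernel of the divisor map $\Delta\to\Z^\Sigma$ consists
of constants and is finite, so $\Delta$ is finitely generated. Since the
divisors of $f$ and $f^Q$ have the same support,
\begin{equation}\label{sat}
\Delta\cap K_0^{[Q]}=\Delta^{[Q]}\qquad\text{for all }Q\in\N.
\end{equation}

Let $W=V\cap\Gamma$. We may assume that $W$ is infinite, as $g=1$ is allowed in
\eqref{orbit}. If a nonzero $w\in\Z^N$ is orthogonal to all $e_i$, then $V$ is
stable under the subtorus $H=\{(t^{w_1},\dots,t^{w_N})\colon t\in K^*\}$. Being
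an irreducible curve, $V$ is then a coset of $H$, and $W$ is a coset of
$H\cap\Gamma$. So we may also assume that
\begin{equation}\label{lattice}
D\Z^N\subseteq\Z e_1+\dots+\Z e_M\qquad\text{for some }D\in\N.
\end{equation}

\begin{claim}\label{claim}
Let $Q$ be a power of $p$. For all but finitely many $x\in W$, the point
$\tau(x)$ is a $Q$-th power in $\Delta^M$.
\end{claim}

Indeed, $\Gamma/\Gamma^{[Q]}$ is finite. So for all but finitely many $x\in W$,
the set $V\cap x\Gamma^{[Q]}$ is infinite, hence Zariski dense in $V$. Fix such
an $x$ and a block $I$. Consider the linear system in unknowns $T_i$,
\[
\sum_{i\in I}u^{e_i}T_i=1\qquad\text{for all }u\in\Gamma^{[Q]}
\text{ with }xu\in V.
\]
Its coefficients lie in the field $K_0^{[Q]}$, and $T_i=c_ix^{e_i}$ is a
solution. Its columns are linearly independent over $K$, because the monomials
of the block remain independent on a dense subset of $V$. By Cramer's rule
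$c_ix^{e_i}\in K_0^{[Q]}$, and the claim follows from \eqref{sat}.

\smallskip
\emph{A Frobenius map preserving $V$.} By the claim, the class of $c$ in the
finitely generated group $\Delta^M/L(\Gamma)$ is a $Q$-th power for every power
$Q$ of $p$. Hence this class has finite order prime to $p$. Thus
$c^{q-1}=L(\gamma)$ for some $\gamma\in\Gamma$ and some power $q>1$ of $p$. The
injective map $\sigma(x)=\gamma x^q$ satisfies $\tau(\sigma(x))=\tau(x)^q$. By
\eqref{eqV}, it follows that $\sigma(x)\in V$ if and only if $x\in V$. Therefore
\[
\sigma(W)=W\cap\gamma\Gamma^{[q]}.
\]

\emph{The set $E=W\setminus\sigma(W)$ is finite.} Write $D=p^sD'$ with
$p\nmid D'$, and apply the claim with $Q=p^sq$. As $\sigma(W)$ is infinite, it
contains a point $x'$ for which $\tau(x')$ is a $Q$-th power. For all but
finitely many $x\in W$, the point $L(x/x')=\tau(x)/\tau(x')$ is then a $Q$-th
power in $\Delta^M$, and so $(x/x')^D\in\Gamma^{[Q]}$ by \eqref{lattice}. Since
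$\Gamma$ has no $p$-torsion, $(x/x')^{D'}\in\Gamma^{[q]}$. Since $D'$ is prime
to $q$, we get $x/x'\in\Gamma^{[q]}$. Thus
$x\in W\cap\gamma\Gamma^{[q]}=\sigma(W)$.

\smallskip
\emph{Descent.} The map $\delta(x)=\sigma(x)/x=\gamma x^{q-1}$ has finite fibres
and satisfies $\delta(\sigma(x))=\delta(x)^q$. If $x$ lies in
$E'=\bigcap_m\sigma^m(W)$, then $\delta(x)$ is a $q^m$-th power in $\Gamma$ for
all $m$, so it lies in the finite torsion subgroup of $\Gamma$. Hence $E'$ is
finite. Any other point of $W$ lies in
$\sigma^m(W)\setminus\sigma^{m+1}(W)=\sigma^m(E)$ for some $m$. So $W$ is the
union of the $\sigma$-orbits of the finitely many points $z\in E\cup E'$. These
orbits have the form \eqref{orbit}, because
$\sigma^m(z)=z\,\delta(z)^{1+q+\dots+q^{m-1}}$.
\end{proof}

\section{Arithmetic sequences}\label{sec:seq}

\subsection{Visits to a coset}

A self-map of an abelian group is \emph{affine} if it is an endomorphism (its
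\emph{linear part}) followed by a translation. The next lemma is a form of
Skolem's theorem \cite{Skolem}; see also \cite{GT} and
\cite[Theorem~4.1(A)]{Ghioca}. We recall Skolem's argument. It uses Strassmann's
theorem \cite[Chapter~4]{Cassels}: a nonzero power series over $\Q_\ell$ whose
coefficients tend to $0$ has only finitely many zeros in $\Z_\ell$.

\begin{lemma}\label{skolem}
Let $\phi$ be an affine self-map of a finitely generated abelian group $(G,+)$,
let $x_0,z\in G$, and let $H$ be a subgroup of $G$. Then
$\{n\in\N_0\colon\phi^n(x_0)\in z+H\}$ is eventually periodic.
\end{lemma}

\begin{proof}
Let $A$ be the linear part of $\phi$ and put $x_n=\phi^n(x_0)$. By
Cayley-Hamilton, $P(A)=0$ for some monic $P\in\Z[X]$. Since
$x_{n+1}-x_n=A^n(x_1-x_0)$, the sequence $(x_n-z)$ satisfies the recurrence with
characteristic polynomial $(X-1)P(X)$. Write $G/H$ as a finite direct sum of
cyclic groups. It suffices to show that each coordinate $(u_n)$ of the image of
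$(x_n-z)$ has an eventually periodic set of zeros. In a finite summand, $(u_n)$
is itself eventually periodic.

Now let the summand be $\Z$. After discarding finitely many terms, either
$(u_n)$ is zero or it satisfies a monic integer recurrence with nonzero constant
term. In the latter case $u_n$ is the first entry of $B^nv$, for an integer
vector $v$ and an integer matrix $B$ with $\det B\ne0$. Choose an odd prime
$\ell\nmid\det B$ and $r\in\N$ with $B^r\equiv\mathrm{Id}\pmod\ell$. For fixed
$0\le i<r$, the binomial theorem gives integers $w_h$ such that
\[
u_{i+rj}=\sum_{h\ge0}w_h\frac{\ell^h}{h!}\,j(j-1)\cdots(j-h+1)
\qquad(j\in\N_0).
\]
Since $\ell^h/h!\to0$ in $\Q_\ell$, this is a power series in $j$ whose
coefficients tend to $0$. It therefore vanishes for all $j$ or for only finitely
many.
\end{proof}

\subsection{An exponential equation}

The second lemma goes back to P\'olya \cite{Polya}, who reduced such equations
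to Thue equations. Only pure cubic ones are needed, and we treat these by
Skolem's method \cite{Skolem}, that is, by Lemma~\ref{skolem}.

\begin{lemma}\label{polya}
Let $c,d\in\Q^*$, and let $\lambda\ne0$ and $q>1$ be integers. Then only
finitely many $m\in\N_0$ satisfy $q^m=c+d\lambda^j$ for some $j\in\N_0$.
\end{lemma}

\begin{proof}
Fixing $m$ and $j$ modulo $3$, we are reduced to showing that $aX^3+bY^3=c$ has
finitely many integer solutions when $a,b,c\in\Q^*$. Clear denominators,
multiply by $a^2$ and take $aX$ as the new variable. The equation becomes
$X^3+DY^3=C$, with nonzero integers $C$ and $D$. Let $\theta$ be the real cube
root of $D$. If $\theta\in\Z$, then the value of the positive definite form
$X^2-\theta XY+\theta^2Y^2$ divides $C$, and we are done.

Otherwise $\Q(\theta)$ is a cubic field with exactly one real embedding. By
Dirichlet's theorem, the units of its ring of integers $R$ are
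$\pm\varepsilon^n$ ($n\in\Z$), for some $\varepsilon\ne\pm1$. For each solution,
$X+\theta Y$ generates one of the finitely many ideals of $R$ of norm $|C|$.
Suppose there are infinitely many solutions. After possibly inverting
$\varepsilon$, we find a nonzero $\beta\in R$ with
$\beta\varepsilon^n\in\Z+\Z\theta$ for infinitely many $n\in\N_0$. Apply
Lemma~\ref{skolem} to multiplication by $\varepsilon$ on $(R,+)$. It gives
$n\in\N_0$ and $r\in\N$ with
\[
\beta\varepsilon^n,\ \beta\varepsilon^{n+r},\ \beta\varepsilon^{n+2r}
\in\Z+\Z\theta.
\]
These three numbers are linearly dependent over $\Q$, so $\varepsilon^r$ has
degree at most $2$. As it lies in a cubic field, it is rational. Hence the unit
$\varepsilon^r$ equals $\pm1$, a contradiction.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to intersect an orbit with a single set \eqref{orbit}. We do this in
additive notation.

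\begin{proposition}\label{rankone}
Let $\phi$ be an affine self-map of a finitely generated abelian group $(G,+)$,
and let $x_0\in G$ be such that the points $x_n=\phi^n(x_0)$ are distinct. Let
$z,g\in G$ and let $q>1$ be a power of $p$. If the set
\[
T=\left\{n\in\N_0\colon x_n=z+\tfrac{q^m-1}{q-1}\,g
\text{ for some }m\in\N_0\right\}
\]
contains no infinite arithmetic progression, then it is a finite union of
$p$-arithmetic sequences.
\end{proposition}

\begin{proof}
If $g$ has finite order then $T$ is finite, so let $g$ have infinite order. By
Lemma~\ref{skolem}, the set of $n$ with $x_n\in z+\Z g$ is a finite union of
arithmetic progressions, and it contains $T$. So it suffices to describe the
part of $T$ in one of these progressions $\{n_0+rj\colon j\in\N_0\}$, with
$r\ge1$. Write
\[
x_{n_0+rj}=z+t_jg,\qquad d_j=t_{j+1}-t_j.
\]
The integers $t_j$ are distinct, so $d_j\ne0$. The linear part $A$ of $\phi^r$
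satisfies $A(d_jg)=d_{j+1}g$. Computing $A(d_0d_jg)$ in two ways gives
$d_0d_{j+1}=d_1d_j$. Hence
\[
d_j=\lambda^jd_0,\qquad\text{where }\lambda=d_1/d_0\neq0.
\]
As all $d_j$ are integers, so is $\lambda$. Put $s_j=1+(q-1)t_j$. Then
$n_0+rj\in T$ if and only if
\begin{equation}\label{power}
s_j=q^m\quad\text{for some }m\in\N_0.
\end{equation}

\emph{Case 1: $\lambda\ne1$.} Here $s_j=c+d\lambda^j$ with $c\in\Q$ and
$d\in\Q^*$. If $c\ne0$, then \eqref{power} holds for only finitely many $j$, by
Lemma~\ref{polya} and because the $s_j$ are distinct. If $c=0$, it holds for at
most one $j$. Indeed, two solutions $j<j'$ would make the integer
$\lambda^{j'-j}$ a power of $q$. Then $j+i(j'-j)$ would be a solution for every
$i\in\N_0$, and $T$ would contain an infinite arithmetic progression.

\emph{Case 2: $\lambda=1$.} Here $s_j=s_0+dj$ with $d$ a nonzero integer. The
solutions of \eqref{power} are those numbers $j=(q^m-s_0)/d$ which lie in
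$\N_0$. The corresponding set of $m$ is eventually periodic, since $q^m$ is
eventually periodic modulo $d$ and $q^m-s_0$ is eventually positive. So this set
is a finite union of progressions $\{m_0+m_1i\colon i\in\N_0\}$. Each of them
contributes to $T$ the $p$-arithmetic sequence
\[
\left\{\frac{rq^{m_0}}{d}\,q^{m_1i}+n_0-\frac{rs_0}{d}\colon i\in\N_0\right\}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first remove two easy cases, as in \cite[Proposition~2.4]{Ghioca}. If the
orbit of $\alpha$ is finite, then $S$ is eventually periodic. So assume that the
points $\Phi^n(\alpha)$ are distinct. If $S$ contains an infinite arithmetic
progression of difference $r$, then $\Phi^r$ maps an infinite subset of the
irreducible curve $V$ into $V$. Then $\Phi^r(V)\subseteq V$, so
$S+r\subseteq S$, and $S$ is a union of at most $r$ arithmetic progressions. So
assume also that $S$ contains no infinite arithmetic progression.

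The coordinates of $\Phi$ are units of $K[x_1^{\pm1},\dots,x_N^{\pm1}]$, hence
constant multiples of monomials. Thus $\Phi(x)=y\,\Phi_0(x)$, where
$y\in\bG_m^N(K)$ and $\Phi_0$ is given by monomials. Apply
Proposition~\ref{curve} to the set $\{\alpha,y\}$. The resulting group
$\Gamma=\Delta^N$ contains $\alpha$, and $\Phi$ restricts to an affine self-map
of $\Gamma$.

If $V\cap\Gamma$ is a coset, then $S$ is eventually periodic by
Lemma~\ref{skolem}. Otherwise $V\cap\Gamma$ is a finite union of sets
\eqref{orbit}. Applying Proposition~\ref{rankone} to each of them shows that $S$
is a finite union of $p$-arithmetic sequences.
\end{proof}

\end{document}
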